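# Bounded automata groups are co-ET0L: a short proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishop and Elder proved that every finitely generated bounded automata group has an ET0L co-word problem. We prove this by writing down a grammar with three kinds of tables. The grammar works over any given generating set, and its correctness follows directly from the definitions. The proof needs no structure theory of bounded automata, no machine model and no closure property of ET0L languages.

## 1. Introduction

The *co-word problem* of a group, with respect to a finite symmetric generating set, is the set of words that represent non-identity elements. The group is *co-ET0L* if this language is ET0L.

**Theorem** (Bishop–Elder [3]). *Every finitely generated bounded automata group is co-ET0L.*

**Previous work.** Holt and Röver [6] proved that these groups have indexed co-word problem. Ciobanu, Elder and Ferov [5] gave an ET0L grammar for the case of the Grigorchuk group. The simplest proof of the general theorem that I know of in the literature is the original one [3]. It has five ingredients:

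1. Sidki's theorem [9] that bounded automaton automorphisms are products of finitary and directed ones;
2. closure of ET0L languages under inverse homomorphisms, used to pass to such generators;
3. a lemma that the spine of a directed automorphism is eventually periodic;
4. the construction of a check-stack pushdown automaton, with separate routines for finitary and directed generators;
5. van Leeuwen's theorem [7] that these automata accept exactly the ET0L languages.

Al Kohli, Holt and Rees [1] strengthen the theorem by modifying the same machine so that it has additional properties. Bishop, D'Angeli, Matucci, Nagnibeda, Perego and Rodaro [2] construct grammars for a related problem, membership in the stabiliser of an eventually periodic ray. They too use ingredients 1 and 3.

**What is new.** We prove the full theorem with none of these five ingredients, and without quoting any other result. The grammar runs the operation of taking sections backwards. It refers to tree vertices by a fixed finite set of names, and it has one table for *every* way of passing names from one level to the next. All these tables are sound, in any order, so we never need to find out where in the tree the generators act. Boundedness enters only through two counting arguments.

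Certifying a word by a vertex that it moves is the idea of [6] and [3]. Reversing the section maps with tables is the idea of [5] for the Grigorchuk group. Cutting a path at the few vertices with non-trivial sections is in the spirit of Bondarenko's description of Schreier graphs [4]. Triples as non-terminals are a standard device in formal language theory.

## 2. Definitions

**Bounded automata groups.** Let $A$ be an alphabet with $d\ge 2$ letters, and regard $A^*$ as a rooted tree with root $\varepsilon$. Automorphisms act on the right, and $e$ denotes the identity. The *section* (or restriction) $g|_u$ of an automorphism $g$ at a vertex $u$ is defined by the first formula below. The other two follow immediately from it.

$$
(uv)^g=u^g\,v^{\,g|_u},\qquad g|_{uv}=(g|_u)|_v,\qquad (gg')|_u=g|_u\;g'|_{u^g}. \tag{1}
$$

An *automaton automorphism* is one with finitely many distinct sections, which serve as the states of its automaton. An automorphism $g$ is *bounded* if the number of $u\in A^n$ with $g|_u\ne e$ is bounded independently of $n$. A *bounded automata group* is a group of bounded automaton automorphisms. It need not be closed under taking sections.

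**ET0L languages** [8]. An *ET0L grammar* consists of finite disjoint alphabets of terminals and non-terminals, a non-terminal start symbol, and finitely many tables. A *table* is a finite set of context-free rules, with at least one rule for each non-terminal. To apply a table to a word, rewrite all occurrences of non-terminals simultaneously, choosing a rule of the table independently for each occurrence. The grammar generates the terminal words that can be obtained from the start symbol by some sequence of tables. (The definition in [3] also allows one to restrict this sequence to a regular language. We impose no restriction.)

We prove the following statement. The theorem follows on taking $X$ to be any finite symmetric generating set of the group.

**Theorem (precise form).** *Let $X$ be a finite alphabet whose letters denote bounded automaton automorphisms of $A^*$. Then the set of words $x_1\cdots x_\ell\in X^*$ whose product is not $e$ is an ET0L language.*

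## 3. The grammar

Let $S$ consist of $e$ and all sections of elements of $X$. This set is finite, contains the elements of $X$, and is closed under taking sections.

Call a vertex $u$ *active* if $x|_u\neq e$ for some $x\in X$. By boundedness, there is an $N$ such that every level has at most $N$ active vertices. Put

$$k=d(N+2),\qquad C=\{1,\dots,k\}.$$

The elements of $C$ are the *names*. We write $pa$ for a pair $(p,a)$ with $a\in A$.

The terminals are the letters of $X$. The non-terminals are the triples $[p,s,q]\in C\times S\times C$ and a dead-end symbol $\bot$. The start symbol is $[1,e,2]$. The tables are as follows, where $p,q,r$ range over $C$, $s$ over $S$, $a$ over $A$ and $x$ over $X$.

$$
\begin{array}{lrcl}
\textbf{Split:} & [p,s,q] &\to& [p,s,q]\quad\text{or}\quad [p,s,r]\,[r,e,q]\\[4pt]
\textbf{Lift}_h\textbf{:} & [\,h(pa),\ s|_a,\ h(q\,a^s)\,] &\to& [p,s,q]\\[4pt]
\textbf{Output:} & [p,x,p] &\to& x
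\end{array}
$$

There is one table $\mathrm{Lift}_h$ for each injective partial map $h$ from $C\times A$ to $C$. It contains the displayed rule whenever both values of $h$ are defined. In addition, every table contains $Z\to\bot$ for every non-terminal $Z$. Since $\bot$ can never be removed, a derivation of a terminal word never uses these additional rules.

There are finitely many tables and each is finite, so this is an ET0L grammar.

## 4. Proof

A *path* is a formal sequence

$$P=\bigl(p_0\xrightarrow{s_1}p_1\xrightarrow{s_2}\cdots\xrightarrow{s_n}p_n\bigr),\qquad n\ge 1,\quad s_i\in S.$$

Its *nodes* $p_i$ are arbitrary objects and may repeat. If they lie in $C$, we identify $P$ with the word $[p_0,s_1,p_1]\cdots[p_{n-1},s_n,p_n]$. We use three operations on paths.

- *Renaming* applies an injective map to the set of nodes.
- A *merge* replaces $p\xrightarrow{s}r\xrightarrow{e}q$ by $p\xrightarrow{s}q$.
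- The *section* of $P$ at $a\in A$ is
$$P|_a=\bigl(p_0a_0\xrightarrow{\,s_1|_{a_0}\,}p_1a_1\xrightarrow{\,s_2|_{a_1}\,}\cdots\xrightarrow{\,s_n|_{a_{n-1}}\,}p_na_n\bigr),\qquad a_0=a,\quad a_i=a_{i-1}^{\,s_i}.$$

We will see that Split undoes merges and that the Lift tables undo sections.

### 4.1. Every generated word is non-trivial

Call a path *trivial* if $p_0=p_n$ and $s_1\cdots s_n=e$. Each of the three operations takes trivial paths to trivial paths. This is clear for renamings and merges. For sections, if $s_1\cdots s_n=e$ then $a_n=a_0$, and by (1) the new labels have product $(s_1\cdots s_n)|_a=e$.

We claim that *if Split or a Lift table turns a non-trivial path $P$ into a word $Q$ without $\bot$, then $Q$ is a non-trivial path.*

For Split, $Q$ is a path and $P$ is recovered from it by merges.

For $\mathrm{Lift}_h$, write $Q=[p_1,s_1,q_1]\cdots[p_n,s_n,q_n]$, and let $b_i\in A$ be the letter $a$ in the rule used at position $i$. Since $P$ is a path,

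$$h(q_i\,b_i^{\,s_i})=h(p_{i+1}b_{i+1})\qquad(1\le i<n).$$

As $h$ is injective, $q_i=p_{i+1}$ and $b_{i+1}=b_i^{\,s_i}$. So $Q$ is a path, and $P$ is the section $Q|_{b_1}$ renamed by $h$.

In both cases $P$ would be trivial if $Q$ were. This proves the claim.

A derivation of a terminal word $x_1\cdots x_\ell$ consists of splits and lifts followed by Output, after which nothing changes. The start symbol is a non-trivial path, so Output is applied to a non-trivial path. Every edge of this path is a loop $[p,x_i,p]$, so its two ends are equal. Hence $x_1\cdots x_\ell\neq e$.

### 4.2. Every non-trivial word is generated

A *naming* of a path is a renaming into $C$. Call a path *derivable* if some naming of it can be derived from the start symbol. Then:

$(*)$ *If a path $Q$ has at most $k$ distinct nodes, and a merge or a section of $Q$ is derivable, then $Q$ is derivable.*

For a merge, extend the naming to all the nodes of $Q$ and apply Split. For a section, let $c'$ be the derived naming of $Q|_a$ and choose any naming $c$ of $Q$. Define $h\bigl(c(p)\,b\bigr)=c'(pb)$ for each node $pb$ of $Q|_a$. This is an injective partial map, and $\mathrm{Lift}_h$ turns $c'(Q|_a)$ into $c(Q)$, edge by edge. This proves $(*)$.

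Now let $w=x_1\cdots x_\ell$ have product $g\neq e$. For a vertex $u$, put $u_i=u^{x_1\cdots x_i}$ and let

$$P_u=\bigl(u_0\xrightarrow{\,x_1|_{u_0}\,}u_1\xrightarrow{\,x_2|_{u_1}\,}\cdots\xrightarrow{\,x_\ell|_{u_{\ell-1}}\,}u_\ell\bigr).$$

By (1), $P_{ua}=P_u|_a$. Let $R_u$ be the result of performing all possible merges in $P_u$. That is, for each $0<i<\ell$ with $x_{i+1}|_{u_i}=e$, delete the entry $u_i$ together with this outgoing label. The order of the deletions does not matter.

**Step 1: some $R_v$ is derivable.** The automorphism $g$ moves some vertex, and so it moves all $d^j$ descendants of that vertex $j$ levels further down. Take $j$ with $d^j>\ell N$. For each $i$, the map $v\mapsto v_i$ permutes each level, so at most $N$ of these descendants $v$ have $v_i$ active. Hence for some descendant $v$, none of $v_0,\dots,v_{\ell-1}$ is active. Then $R_v$ is the single edge $v\xrightarrow{e}v^g$ with $v\ne v^g$. The start symbol is a naming of it.

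**Step 2: if $R_{ua}$ is derivable, then so is $R_u$.** Every interior node of $R_u$ is an active vertex of level $|u|$. So $R_u$ has at most $N+2$ distinct nodes, and $R_u|_a$ has at most $d(N+2)=k$.

A merge in a path induces a merge in its section, because $e|_b=e$ and $b^e=b$ for all $b\in A$. Thus $R_u|_a$ is obtained from $P_u|_a=P_{ua}$ by merges, and the remaining merges turn it into $R_{ua}$:

$$R_u\ \xrightarrow{\ \text{section}\ }\ R_u|_a\ \xrightarrow{\ \text{merges}\ }\ R_{ua}.$$

Merges add no nodes, so $(*)$ applies at every stage, and $R_u$ is derivable.

**Conclusion.** Start from Step 1 and use Step 2 to remove the letters of $v$ one at a time. This shows that $R_\varepsilon$ is derivable. The path $P_\varepsilon$ has only one distinct node and merges to $R_\varepsilon$, so it is derivable by $(*)$. In other words, the grammar derives $[p,x_1,p]\cdots[p,x_\ell,p]$ for some $p\in C$. Output turns this word into $w$. ∎

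## 5. An example

Let $x$ be the binary adding machine, given by $(0u)^x=1u$ and $(1u)^x=0\,u^x$. Take $w=xx$ and $v=00$. The left column shows the paths of §4.2. The right column, read from the bottom up, is the derivation: one split and two lifts. Output then gives $xx$.

$$
\begin{array}{lcl}
R_\varepsilon=(\varepsilon\xrightarrow{x}\varepsilon\xrightarrow{x}\varepsilon) &\qquad& [1,x,1]\,[1,x,1]\\[3pt]
R_\varepsilon|_0=R_0=(0\xrightarrow{e}1\xrightarrow{x}0) && [1,e,2]\,[2,x,1]\\[3pt]
R_0|_0=(00\xrightarrow{e}10\xrightarrow{e}01) && [1,e,3]\,[3,e,2]\\[3pt]
R_{00}=(00\xrightarrow{e}01) && [1,e,2]
\end{array}
$$
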